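\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[labelfont=bf]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Recover}{\mathsf{Recover}}
\newcommand{\Sample}{\mathsf{Sample}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\HamPath}{\mathsf{HamPath}}
\newcommand{\HamCycle}{\mathsf{HamCycle}}
\newcommand{\Bottlenecks}{\mathsf{Bottlenecks}}

\title{Hamiltonian Paths and Cycles in Tournaments\\ in a Single Semi-Streaming Pass}
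\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first single-pass semi-streaming algorithms that find a Hamiltonian path in a tournament and a Hamiltonian cycle in a strongly connected tournament. They are randomized, run in polynomial time, allow edge deletions, and use $O(n\log^4 n)$ and $O(n\log^6 n)$ bits respectively. This settles the streaming complexity of both problems up to logarithmic factors. Earlier algorithms found a path with $p$ passes and $\tO(n^{1+1/p})$ space (SODA 2020, ITCS 2022) and a cycle with $O(\log n)$ passes and $\tO(n)$ space (ESA 2024). For one pass, they gave nothing better than storing the graph. Our algorithms are linear sketches with polylogarithmically many bits per vertex. They also yield single-pass connectivity certificates for tournaments and extend to semicomplete digraphs. In contrast, a single pass needs $\Omega(n^2)$ bits if the algorithm is deterministic and allows deletions, or if the input may have independence number two.
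\end{abstract}

\section{Introduction}

A semi-streaming algorithm reads the edges of an $n$-vertex graph in an arbitrary order and has $\tO(n)=n\cdot\mathrm{polylog}(n)$ bits of memory. For undirected graphs, one pass is enough to find a spanning forest, even when edges can be deleted \cite{AGM}. Directed graphs are much harder: reachability and topological sorting need $\Omega(n^2)$ bits in one pass \cite{FKMSZ,CGMV}. Chakrabarti, Ghosh, McGregor and Vorotnikova \cite{CGMV} and Baweja, Jia and Woodruff \cite{BJW} therefore studied \emph{tournaments}, the digraphs with exactly one edge between every two vertices.

Two classical theorems describe the spanning structure of a tournament. R\'edei \cite{Redei} proved that every tournament has a Hamiltonian path. Camion \cite{Camion} proved that every strongly connected (or \emph{strong}) tournament on at least three vertices has a Hamiltonian cycle. The degrees determine whether a tournament is strong \cite{GK}, so existence is easy to decide in a stream. Finding the path or the cycle has so far taken a nearly logarithmic number of passes or more in semi-streaming space. We show that one pass suffices for both.

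\subsection{Applications}

A tournament records the outcomes of all pairwise comparisons in a set of items. A Hamiltonian path is a ranking in which every item beats the next one. Equivalently, no swap of two adjacent items reduces the size of the feedback arc set. Dwork, Kumar, Naor and Sivakumar \cite{DKNS} proposed such \emph{locally Kemeny optimal} rankings for rank aggregation.

In voting by successive pairwise contests, presenting the alternatives in the reverse order of a Hamiltonian path makes the first vertex of the path win. A Hamiltonian cycle of the top strong component thus gives a winning agenda for every alternative that has one.

Hamiltonian cycles also give the smallest subgraphs that preserve reachability in a tournament. Subgraphs that preserve reachability are the building block of the streaming algorithms for directed connectivity in \cite{CCLT}.

We use the following conventions. A \emph{dynamic stream} inserts and deletes edges of a simple digraph on a known set $V$ of $n$ vertices. The input is the graph present at the end. Paths and cycles are directed and simple. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, where the constant $c$ may be chosen as large as we like.

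\subsection{Contributions and Previous Work}

\paragraph{Hamiltonian Paths and Cycles.}
Our main result (Theorem~\ref{thm:main}) is a linear sketch with polylogarithmically many bits per vertex. From it we compute a Hamiltonian path of the tournament and a Hamiltonian cycle of each nontrivial strong component. The sketch is maintained in one pass over a dynamic stream.

The quicksort simulation of \cite{CGMV} finds a Hamiltonian path in $p$ passes and $\tO(n^{1+1/p})$ space. Baweja, Jia and Woodruff \cite{BJW} obtained the same trade-off deterministically by simulating mergesort. Ghosh and Kuchlous \cite{GK} improved it for tournaments with small strong components. They also gave the first algorithm for Hamiltonian cycles, with $O(\log n)$ passes. To our knowledge, no single-pass algorithm with $o(n^2)$ space was known for either problem on arbitrary tournaments. Table~\ref{tab:results} compares the bounds.

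Two standard approaches cannot give such an algorithm. The first is to store a chosen set of edges in each pass. A Hamiltonian path of a transitive tournament sorts it, and sorting in $p$ rounds takes $\Omega(n^{1+1/p})$ comparisons, even with randomization \cite{AA}. The second is to store the degrees. These determine exactly the properties that are invariant under reversing cycles \cite{GKMM}, and they need not reveal any edge of a strong tournament.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|c|c|c}
\textbf{Source} & \textbf{Output} & \textbf{Passes} & \textbf{Space} & \textbf{Stream} & \textbf{Randomized}\\ \hline
\cite{CGMV} & path & $p$ & $\tO(n^{1+1/p})$ & insertions & yes\\
\cite{BJW} & path & $p$ & $\tO(n^{1+1/p})$ & insertions & no\\
\cite{GK} & cycle & $O(\log n)$ & $\tO(n)$ & insertions & --\\
\cite{CCLT} & certificate & $p$ & $\tO(n^{1+1/p})$ & insertions & no\\
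\cite{CCLT} & certificate & $p$ & $\tO(n^{1+O(1/\sqrt p)})$ & dynamic & no\\ \hline
This paper & path & $1$ & $O(n\log^4 n)$ & dynamic & yes\\
This paper & cycle, certificate & $1$ & $O(n\log^6 n)$ & dynamic & yes
\end{tabular}
\caption{Streaming algorithms for tournaments. Paths and cycles are Hamiltonian. A certificate is a sparse subgraph with the same reachability relation.}
\label{tab:results}
\end{table}

\paragraph{Further Problems and Lower Bounds.}
Section~\ref{sec:other} derives single-pass connectivity certificates, including certificates that survive vertex failures. It also extends the main theorem to digraphs with at least one edge between every two vertices. Section~\ref{sec:lower} gives short proofs that the space is optimal up to logarithmic factors, that randomization is necessary in dynamic streams, and that the theorem fails for independence number two. We leave open whether a deterministic single-pass semi-streaming algorithm exists for insertion-only streams. We make no claim about the feedback arc set cost of our rankings.

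\subsection{Techniques and Intuition}

We simulate a merging algorithm after the stream has ended. The algorithm wants to compare two vertices $x$ and $y$, but a small sketch cannot return the edge between an arbitrary pair. It can, however, return \emph{either that edge or a path of length two between them}. The construction has four steps.

\begin{enumerate}
\item We subtract the sketches of the adjacency rows of $x$ and $y$. If the rows are similar, their difference is sparse, and recovering it reveals the edge between $x$ and $y$. If they differ in many places, we can sample such a place $w$ from a random set of unused vertices, called a \emph{reservoir}. Then $x\to w\to y$ or $y\to w\to x$.
\item The same $w$ may be returned for many pairs, but it can be used only once. An uncrossing argument removes all such conflicts. If two pieces of a merged path use $w$ in the same direction, they can be fused into one piece.
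\item The unused reservoir vertices must also be covered. We arrange the vertices in levels of geometrically decreasing size and cover each level using reservoirs from a later one. This gives a Hamiltonian path.
\item To close a path into a cycle we may have to pass through particular bottleneck vertices. These cannot serve in reservoirs, and their unknown columns cannot be erased from the sketches. We choose them so that \emph{every} row is predictable on them, up to $O(\log n)$ errors. Step 1 tolerates that many errors.
\end{enumerate}

Several ingredients come from earlier work. The use of mergesort follows \cite{BJW}. Our merging lemma extends the multi-insertion technique for paths and cycles in digraphs (see \cite{BG}), and random reservoirs come from the absorbing method \cite{RRS}. A predicted graph is subtracted from a sketch after the stream in \cite{CGMV}, and this is combined with sparse recovery of neighborhoods in \cite{AKM}. To find edges across cuts we use the incidence sketches of \cite{AGM} with vertex sampling as in \cite{CCE,GMT}.

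\section{Hamiltonian Paths and Cycles for Tournament Graphs}

\subsection{Definitions and Background}

Let $T$ be the input tournament. Put $A(x,y)=1$ if $x\to y$ and $A(x,y)=0$ otherwise, and let $A_x$ be row $x$ of $A$. For a vector $z$, the vector $z|_S$ agrees with $z$ on $S$ and is zero elsewhere, and $\|z\|_0=|\supp z|$. For distinct $x,y,w$ we have
\begin{equation}\label{eq:diff}
(A_x-A_y)(w)=+1\ \Longrightarrow\ x\to w\to y,\qquad
(A_x-A_y)(w)=-1\ \Longrightarrow\ y\to w\to x .
\end{equation}
Fix a sufficiently large constant $c_0$ and set
\[
k=\lceil c_0\log n\rceil,\qquad b=100k,\qquad s=40(k+1)b .
\]
We use two Chernoff bounds for a binomial variable $X$. If $\mathbf{E}X\ge\lambda$, then $\Pr[X<\lambda/2]\le e^{-\lambda/8}$. If $\mathbf{E}X\le\lambda$, then $\Pr[X>2\lambda]\le e^{-\lambda/3}$. We always have $\lambda=\Omega(k)$ and polynomially many events, so the resulting estimates hold simultaneously w.h.p.

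We need two standard linear sketches. Both have polynomial-time decoders, and we decode only vectors with entries in $\{-2,\dots,2\}$.

\begin{fact}[Sparse recovery]\label{fact:recover}
For every $d$ there is a random linear sketch $\Recover_d$ of $O(d\log n)$ bits with the following property. For each fixed $z$ of length $n$, w.h.p.\ the decoder returns $z$ if $\|z\|_0\le d$ and reports ``dense'' otherwise.
\end{fact}

For example, over a prime field of large polynomial size, store $\sum_i z_i i^t$ for $0\le t<2d$ and the fingerprint $\sum_i z_i\xi^i$ for a random $\xi$. Reed--Solomon syndrome decoding gives a candidate, and the fingerprint checks it.

We analyze the algorithm as if $\Recover$ never erred. To justify this, fix all other random choices. An execution with an error-free decoder makes polynomially many calls, on vectors that do not depend on $\xi$. W.h.p.\ the real decoder answers all of them correctly, and then the two executions coincide.

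\begin{fact}[$\ell_0$-sampling \cite{JST}]\label{fact:sample}
There is a random linear sketch $\Sample$ of $O(\log^3 n)$ bits, including its seed, for vectors of length $\mathrm{poly}(n)$. For each fixed $z$, w.h.p.\ the decoder returns a list of nonzero coordinates of $z$ with their values. For each fixed nonempty $G\subseteq\supp z$ with $|G|\ge\|z\|_0/20$, w.h.p.\ the list meets $G$.
\end{fact}

This sketch consists of $O(\log n)$ independent copies of the sampler of \cite{JST}, each with constant success probability.

\begin{definition}[Labels and stations]\label{def:stations}
Every vertex $v$ independently receives four independent labels:
\begin{itemize}[nosep]
\item a \emph{level} $\ell(v)$, equal to $j$ with probability $2^{-j}$ for $j\ge1$;
\item a uniform \emph{address} $h(v)\in\{0,1\}^k$;
\item a uniform \emph{type} $\tau(v)\in\{0,\dots,k\}$;
\item a uniform $\sgn(v)\in\{+1,-1\}$.
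\end{itemize}
Let $L_j$ be the set of vertices of level $j$. A \emph{station} is a pair $\sigma=(j,\alpha)$, where $1\le j\le k$ and $\alpha$ is either a binary string of length less than $k$ or the symbol $\star$. By convention $\star$ is a prefix of every address and $|\star|=k$. Define
\begin{align*}
U(\sigma)&=\{v:\ j-1\le\ell(v)\le j+2,\ \alpha\text{ is a prefix of }h(v)\},\\
R(\sigma)&=\{v\in U(\sigma):\ \ell(v)=j+2,\ \tau(v)=|\alpha|\}.
\end{align*}
The set $R(\sigma)$ is the \emph{reservoir} of $\sigma$. The \emph{members} of $\sigma$ are the vertices of $U(\sigma)$ if $\alpha\ne\star$, and all vertices if $\alpha=\star$.
\end{definition}

Each station will perform at most one merge. The reservoirs are pairwise disjoint, and each vertex is a member of at most $5k$ stations. Since $\Pr[\ell(v)\ge j-1]\le 2^{2-j}$,
\begin{equation}\label{eq:ratio}
\Pr[v\in U(\sigma)]\le 16(k+1)\Pr[v\in R(\sigma)].
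\end{equation}
W.h.p.\ all levels are at most $k$ and all addresses are distinct. We assume this from now on.

\begin{definition}[Links]
Let $R$ be a set of signed vertices and $(x,y)$ an ordered pair. An \emph{entry link} for $(x,y)$ through $R$ is the edge $x\to y$ or a path $x\to w\to y$ with $w\in R$ positive. An \emph{exit link} is the edge $y\to x$ or a path $y\to w\to x$ with $w\in R$ negative. The vertex $w$ is the \emph{connector} of the link.
\end{definition}

\begin{definition}[Predictions]
A \emph{prediction} is a set $F\subseteq V$ together with vectors $\pi_x\in\{0,1\}^V$ supported on $F$, such that $\|A_x|_F-\pi_x\|_0\le b$ for every $x\in V$.
\end{definition}

The vertices of $F$ will never be connectors in a merge. The path algorithm uses $F=\emptyset$.

\begin{definition}[Score order]
After the stream, rename the vertices $1,\dots,n$ in order of nonincreasing outdegree. Let $\hat A(u,v)=1$ if $u<v$ and $\hat A(u,v)=0$ otherwise. \emph{Cut $i$}, for $1\le i<n$, separates $\{1,\dots,i\}$ from the other vertices. An edge $u\to v$ with $u>v$ is a \emph{back edge}. Its tail is $u$, and it \emph{spans} the cuts $i$ with $v\le i<u$. Vertices $u,v$ are \emph{close} if $\|A_u-A_v\|_0\le k$. In particular, each vertex is close to itself.
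\end{definition}

\subsection{Formal Description of the Algorithm}

Let $Y_1,\dots,Y_r$ be independent random sets, each containing every vertex independently with probability $1/(10k)$. Here $r$ is a large constant times $k^4$. Before the stream, fix a reference direction $(p,q)$ for each pair of vertices. For $x\in Y_t$, let $f_x^t$ be the vector indexed by pairs whose entry at a pair $(p,q)$ inside $Y_t$ is $A(p,q)$ if $x=p$ and $-A(p,q)$ if $x=q$. All its other entries are zero. Let $\Sample'$ be an independent copy of $\Sample$.

\begin{algorithm}[H]
\caption{$\mathsf{Sketch}(x)$: the data maintained for vertex $x$. All vertices use the same linear maps, so sketches can be added, and known vectors can be subtracted from them. The path algorithm needs only line 1.}
\label{alg:sketch}
\begin{algorithmic}[1]
\State $\Sample(A_x|_{R(\sigma)})$ and $\Recover_s(A_x|_{U(\sigma)})$, for each station $\sigma$ with member $x$
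\State the outdegree of $x$, and $\Recover_{2b}(A_x)$
\State $\Sample(A_x|_{L_1})$ and $\Sample(A_x|_{L_2})$
\State $\Sample'(f_x^t)$, for each $t$ with $x\in Y_t$
\end{algorithmic}
\end{algorithm}

The remaining procedures run after the stream.

\begin{algorithm}[H]
\caption{$\Link(\sigma,x,y)$: the substitute for a comparison. Here $x$ is a member of $\sigma$, $y\in U(\sigma)\setminus\{x\}$, and $(F,\pi)$ is the prediction in use.}
\begin{algorithmic}[1]
\State let $\rho$ denote the vector $(A_x-\pi_x)-(A_y-\pi_y)$
\If{$\Sample(\rho|_{R(\sigma)})$ lists some $w\notin F\cup\{x,y\}$ with $\rho(w)=\sgn(w)$}
\State \Return the link with connector $w$ given by \eqref{eq:diff}
\EndIf
\State decode $\Recover_s(\rho|_{U(\sigma)})$ and compute $A(x,y)=\rho(y)+\pi_x(y)-\pi_y(y)$
\State \Return the edge between $x$ and $y$
\end{algorithmic}
\end{algorithm}

To insert a path $P$ into a cycle $C$, we cut $P$ into subpaths called \emph{segments}. A \emph{placement} of a segment from $y$ to $y'$ consists of an edge $x\to x^+$ of $C$, called its \emph{slot}, an entry link for $(x,y)$, and an exit link for $(x^+,y')$.

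\begin{algorithm}[H]
\caption{$\Merge(C,P)$: inserts a path into a cycle. Lemma~\ref{lem:merge} specifies the placements.}
\begin{algorithmic}[1]
\State cut $P$ into single vertices and find a placement for each
\While{the placements of two segments share a slot or a connector}
\State fuse these two segments and all segments between them, and place the result
\EndWhile
\State replace each used slot by its entry link, its segment and its exit link
\end{algorithmic}
\end{algorithm}

To merge \emph{at station $\sigma$} is to obtain the links from $\Link(\sigma,\cdot,\cdot)$. To merge two paths $Q$ and $P$, we add a dummy vertex with edges to and from every vertex and use it to close $Q$ into a cycle. We then run $\Merge$ and delete the dummy. Merging with an empty path does nothing.

\begin{algorithm}[H]
\caption{$\Cover(j,X)$ and $\HamPath$. The first builds a path through a set $X\subseteq L_{j-1}\cup L_j$ by merging along the tree of addresses. The second applies it to one level at a time, with $F=\emptyset$.}
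\begin{algorithmic}[1]
\Statex \textbf{procedure} $\Cover(j,X)$
\State for $\alpha\in\{0,1\}^k$, let $P_\alpha$ be the vertex of $X$ with address $\alpha$, or the empty path
\For{each proper prefix $\alpha$ of an address in $X$, longest first}
\State $P_\alpha\gets$ merge $P_{\alpha0}$ and $P_{\alpha1}$ at station $(j,\alpha)$ \Comment{unassigned paths are empty}
\EndFor
\State \Return $P_\alpha$ for the empty string $\alpha$
\Statex \textbf{procedure} $\HamPath$
\State $Q\gets$ the empty path
\For{$j=1,\dots,k$}
\State $Q\gets$ merge $Q$ and $\Cover(j,L_j\setminus V(Q))$ at station $(j,\star)$
\EndFor
\State \Return $Q$
\end{algorithmic}
\end{algorithm}

The last two procedures assume that $T$ is strong and has at least three vertices.

\begin{algorithm}[H]
\caption{$\Bottlenecks$: computes a subgraph $H$ of $T$, and a set $Z$ of vertices that may be needed to close a cycle. It does not use the labels or $\Sample$.}
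\label{alg:bottle}
\begin{algorithmic}[1]
\State for each cut $i$ and each $t$, put in $H$ one back edge inside $Y_t$ that spans $i$, if there is one
\State for each close pair $u<v$ with $v\to u$, put in $H$ a triangle $v\to u\to w(u,v)\to v$
\State for each cut $i$, let $M_i$ be a maximal matching among the back edges of $H$ that span $i$
\State call cut $i$ \emph{thin} if $|M_i|<5k$, and \emph{thick} otherwise
\For{$g=1,2,\dots$, as long as some thin cut is spanned by none of $e_1,\dots,e_{g-1}$}
\State $c_g\gets$ the smallest such cut
\State $e_g\gets$ a back edge of $H$ spanning $c_g$ whose tail $a_g$ is as large as possible
\State $Z_g\gets\{\text{ends of }e_g\}\cup\{w(u,a_g):\ u<a_g,\ u\text{ is close to }a_g,\ a_g\to u\}$
\EndFor
\State \Return $Z=\{v:\ v\text{ is close to vertex }1\}\cup\bigcup_g Z_g$
\end{algorithmic}
\end{algorithm}

For $\beta\in\{0,1\}$, let $\gamma_x^\beta$ be the vector that equals $\hat A_x$ on $Z$ and equals $\beta$ outside $Z$. Call $x$ \emph{exposed} if $\|A_x-\gamma_x^\beta\|_0\le2b$ for some $\beta$. Line 2 of the sketch tells us whether $x$ is exposed, and if so it gives the whole row $A_x$.

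\begin{algorithm}[H]
\caption{$\HamCycle$: covers the first level outside $Z$ by a path, closes this path, and inserts the other vertices into the resulting cycle.}
\label{alg:cycle}
\begin{algorithmic}[1]
\State $Z\gets\Bottlenecks$; \ $E\gets$ the set of exposed vertices; \ $F\gets Z\cup E$
\State let $\pi_x(w)=A(x,w)$ for $w\in E$, and $\pi_x(w)=\hat A(x,w)$ for $w\in Z\setminus E$
\If{$E=V$}
\State $C\gets$ any directed triangle
\Else
\State $P\gets\Cover(1,L_1\setminus Z)$
\State close $P$ into a cycle $C$ using vertices of $Z\cup L_2$ \Comment{Lemma~\ref{lem:return}}
\For{$j=2,\dots,k$}
\State $X_j\gets(L_{j-1}\cup L_j)\setminus(E\cup V(C))$
\State $C\gets$ merge $C$ and $\Cover(j,X_j)$ at station $(j,\star)$
\EndFor
\EndIf
\State insert the remaining vertices, all exposed, and \Return $C$ \Comment{Lemma~\ref{lem:finish}}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
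For every tournament $T$ on $n$ vertices, the following hold w.h.p.
\begin{enumerate}[label=\roman*.]
\item $\HamPath$ returns a Hamiltonian path of $T$ from a linear sketch with $O(\log^4 n)$ bits per vertex.
\item $\HamCycle$, applied to each strong component of $T$ with more than one vertex, returns a Hamiltonian cycle of that component. It uses a linear sketch with $O(\log^6 n)$ bits per vertex.
\item Both algorithms make one pass over a dynamic stream and run in polynomial time. They use $O(n\log^4 n)$ and $O(n\log^6 n)$ bits respectively, including random bits and post-processing.
\end{enumerate}
\end{theorem}

\subsection{Proof of Correctness}

The proof has three parts.
\begin{itemize}[nosep]
\item Lemmas \ref{lem:link}--\ref{lem:cover} show that merging works under any prediction. They suffice for paths.
\item Lemmas \ref{lem:close}--\ref{lem:Z} show that every row is predictable on $Z$.
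\item Lemmas \ref{lem:return}--\ref{lem:finish} show how to close a path and how to extend the resulting cycle.
\end{itemize}

\begin{lemma}\label{lem:link}
Fix a prediction $(F,\pi)$ that is independent of the labels and of $\Sample$. W.h.p., for every station $\sigma$, every member $x$ and every $y\in U(\sigma)\setminus\{x\}$, the call $\Link(\sigma,x,y)$ returns an entry link or an exit link for $(x,y)$ through $R(\sigma)\setminus F$.
\end{lemma}
\begin{proof}
Fix $x,y$ and condition on their labels. This leaves at most $5k$ stations to consider, and we fix one of them, $\sigma$. Both vertices are members of $\sigma$, so the two sketches of $\rho$ can be computed. Outside $F$ we have $\rho=A_x-A_y$, so a link returned in line 3 is valid by \eqref{eq:diff}.

Let $D=\supp\rho\setminus(F\cup\{x,y\})$. This is a fixed set, and the labels of its vertices are unaffected by the conditioning. By the definition of a prediction, $\rho$ has at most $2b+2$ nonzero entries outside $D$. Let $\mu=\mathbf{E}|D\cap R(\sigma)|$.

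Suppose that $\mu\ge b$. Let $G$ be the set of $w\in D\cap R(\sigma)$ with $\rho(w)=\sgn(w)$. Then $\mathbf{E}|G|=\mu/2$. W.h.p.\ $|G|\ge\mu/4$ and
\[
\|\rho|_{R(\sigma)}\|_0\le 2\mu+2b+2\le5\mu .
\]
By Fact~\ref{fact:sample}, line 2 finds a vertex of $G$.

Suppose that $\mu<b$. By \eqref{eq:ratio}, $\mathbf{E}|D\cap U(\sigma)|\le16(k+1)b$. W.h.p.
\[
\|\rho|_{U(\sigma)}\|_0\le32(k+1)b+2b+2\le s .
\]
So line 4 succeeds if it is reached, and it reveals $\rho(y)$ because $y\in U(\sigma)$.

A union bound over the at most $5kn^2$ choices of $x,y,\sigma$ completes the proof.
\end{proof}

The lemma covers all possible calls at once, so later procedures may choose their calls adaptively. The next lemma is deterministic.

\begin{lemma}\label{lem:merge}
In any digraph, let a cycle $C$, a path $P$ and a set $R$ of signed vertices be pairwise disjoint. Suppose that we can find
\begin{enumerate}[label=(\alph*),nosep]
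\item an entry link or an exit link through $R$ for every $(x,y)\in V(C)\times V(P)$, and
\item an in-neighbor and an out-neighbor on $C$ for every $y\in V(P)$.
\end{enumerate}
Then $\Merge(C,P)$ finds in polynomial time a cycle that contains $V(C)\cup V(P)$ and whose other vertices lie in $R$. Under (a) alone, the same holds for merging two paths into a path.
\end{lemma}
\begin{proof}
We first place a single vertex $y$. Start at its known in-neighbor $x$, for which we have an entry link. If $x^+$ is the known out-neighbor, or if (a) gives an exit link for $(x^+,y)$, then we have a placement. Otherwise (a) gives an entry link for $(x^+,y)$, and we continue from $x^+$. This stops within one turn around $C$.

Now let $S$ and $S'$ be segments whose placements conflict, with $S$ earlier on $P$. Let $y$ be the first vertex of $S$ and $y'$ the last vertex of $S'$. Let their slots be $x\to x^+$ and $z\to z^+$ respectively. We must place the fused segment from $y$ to $y'$. Entry and exit connectors have opposite signs, so there are three cases.
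\begin{itemize}
\item \emph{The slots are equal.} Use this slot, the entry link of $S$ and the exit link of $S'$.
\item \emph{The entry links have the same connector $w$.} The link of $S'$ contains $z\to w$, and the link of $S$ contains $w\to y$. Use the slot and exit link of $S'$, with the entry link $z\to w\to y$.
\item \emph{The exit links have the same connector $w$.} The link of $S'$ contains $y'\to w$, and the link of $S$ contains $w\to x^+$. Use the slot and entry link of $S$, with the exit link $y'\to w\to x^+$.
\end{itemize}
Each fusion reduces the number of segments. At the end all slots are distinct and all connectors are distinct, so the last line of $\Merge$ produces a simple cycle. When two paths are merged, the dummy vertex supplies (b), and its edges supply (a) for the pairs that contain it.
\end{proof}

\begin{lemma}\label{lem:cover}
Assume the conclusion of Lemma~\ref{lem:link}. For every $1\le j\le k$ and $X\subseteq L_{j-1}\cup L_j$, the call $\Cover(j,X)$ returns a path containing $X$. Its other vertices lie in $L_{j+2}\setminus(F\cup R(j,\star))$.
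\end{lemma}
\begin{proof}
We prove the following by induction from the leaves. The path $P_\alpha$ contains the vertices of $X$ whose addresses extend $\alpha$, and each of its other vertices lies in $R(j,\alpha')\setminus F$ for a string $\alpha'$ that equals or extends $\alpha$.

By induction $P_{\alpha0}$ and $P_{\alpha1}$ lie in $U(j,\alpha)$. They are disjoint because their addresses have different prefixes. They avoid $R(j,\alpha)$ because each of their vertices has level at most $j$ or lies in another reservoir. Lemmas \ref{lem:link} and \ref{lem:merge}, with $R=R(j,\alpha)\setminus F$, give the claim for $\alpha$.
\end{proof}

For the rest of this subsection, $T$ is strong and has at least three vertices.

\begin{lemma}\label{lem:close}
Every vertex is close to at most $4k-2$ other vertices. If $u<v$, then at least half of the nonzero entries of $A_u-A_v$ equal $+1$. Line 2 of $\Bottlenecks$ can be carried out from the sketch.
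\end{lemma}
\begin{proof}
Let $N$ be the set of out-neighbors of $u$ that are close to $u$. For $v\in N$, the support of $A_u-A_v$ contains $v$ and every in-neighbor of $v$ in $N$. So all indegrees in $T[N]$ are at most $k-1$, which gives $|N|\le2k-1$. Now let $N'$ be the set of in-neighbors close to $u$. For $v\in N'$, the support contains $u$ and every out-neighbor of $v$ in $N'$. Hence $|N'|\le2k-1$ as well.

The entries of $A_u-A_v$ sum to the difference of the two outdegrees, which is nonnegative when $u<v$. This proves the second claim.

Line 2 of the sketch identifies the close pairs and gives $A_u-A_v$, and hence $A(u,v)$, for each of them. If $u<v$ and $v\to u$, the entry at $u$ is $-1$ and the entry at $v$ is $0$. So some third vertex $w$ has entry $+1$, and $u\to w\to v$ by \eqref{eq:diff}.
\end{proof}

\begin{lemma}\label{lem:kernel}
W.h.p.\ line 1 of $\Bottlenecks$ can be carried out from the sketch, and the following hold.
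\begin{enumerate}[label=(\alph*),nosep]
\item Every cut is spanned by a back edge of $H$.
\item If more than $10k$ back edges of $T$ at a vertex $x$ span a thin cut, then some back edge of $H$ at $x$ spans that cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\sum_{x\in Y_t,\,x\le i}f_x^t$ and subtract the same expression with $\hat A$ in place of $A$. Pairs with both ends on the same side of cut $i$ contribute zero. A pair $(p,q)$ inside $Y_t$ that crosses the cut contributes $\pm(A(p,q)-\hat A(p,q))$, which is nonzero exactly when its edge is a back edge. These vectors do not depend on $\Sample'$, so Fact~\ref{fact:sample} implements line 1.

Fix an edge $e$ and a set $S$ of at most $10k$ vertices that contains neither end of $e$. A set $Y_t$ contains both ends of $e$ and avoids $S$ with probability at least
\[
(10k)^{-2}\bigl(1-\tfrac1{10k}\bigr)^{10k}\ge\frac1{400k^2}.
\]
There are $e^{O(k^2)}$ pairs $(e,S)$. By the choice of $r$, w.h.p.\ every pair has such a set $Y_t$. Consequently, for every cut $i$ and every $S$ with $|S|\le10k$,
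\begin{equation}\label{eq:kernel}
\text{if a back edge of $T$ spans $i$ and avoids $S$, then so does a back edge of $H$.}
\end{equation}

Since $T$ is strong, taking $S=\emptyset$ proves (a). For (b), let $i$ be the thin cut and let $S$ consist of the ends of the edges of $M_i$, except $x$. Then $|S|<10k$, so one of the given edges at $x$ avoids $S$. By \eqref{eq:kernel}, some back edge of $H$ spans $i$ and avoids $S$. Since $M_i$ is maximal, this edge shares an end with an edge of $M_i$. That end must be $x$.
\end{proof}

\begin{lemma}\label{lem:Z}
Assume the conclusion of Lemma~\ref{lem:kernel}. Then every vertex $x$ satisfies $\|(A_x-\hat A_x)|_Z\|_0\le b$. In particular, the pair $(F,\pi)$ in $\HamCycle$ is a prediction.
\end{lemma}
\begin{proof}
We must bound the number of back edges between $x$ and $Z$. The loop of $\Bottlenecks$ is well defined by Lemma~\ref{lem:kernel}(a). Let $c_1<\dots<c_m$ be the cuts it selects, and put $c_0=0$ and $c_{m+1}=n$. Define the blocks $B_g=\{v:\ c_g<v\le c_{g+1}\}$ for $0\le g\le m$.

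For $1\le g<m$, the edge $e_g$ does not span $c_{g+1}$, so $a_g\le c_{g+1}$. Since $a_g$ was chosen as large as possible,
\begin{equation}\label{eq:two}
\text{no back edge of $H$ spans two of the cuts $c_1,\dots,c_m$.}
\end{equation}
Thus the block index drops by at most one along any edge of $H$. In particular, $e_g$ goes from $B_g$ to $B_{g-1}$. Every other vertex of $Z_g$ lies on a triangle of $H$ through $a_g$. It therefore reaches $a_g$, and is reached from $a_g$, in at most two steps in $H$. So $Z_g$ lies in the blocks with indices $g-2,\dots,g+2$.

By Lemma~\ref{lem:close}, $|Z_g|\le4k$, and fewer than $4k$ vertices are close to vertex $1$. Hence each block contains at most $5\cdot4k+4k=24k$ vertices of $Z$.

Let $x\in B_g$. The blocks with indices $g-1,g,g+1$ contain at most $72k$ vertices of $Z$. A back edge between $x$ and a block of index at least $g+2$ spans the thin cut $c_{g+2}$. If there were more than $10k$ such edges, Lemma~\ref{lem:kernel}(b) would give an edge of $H$ at $x$ spanning $c_{g+2}$. It would also span $c_{g+1}$, contradicting \eqref{eq:two}. The same argument with $c_{g-1}$ and $c_g$ shows that at most $10k$ back edges join $x$ to blocks of index at most $g-2$. The total is at most $92k\le b$.

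Finally, $\pi_x$ equals $\hat A_x$ on $Z\setminus E$ and is exact on $E$. Its entries on $E$ can be computed because the rows of exposed vertices are known.
\end{proof}

The objects $H,M_i,Z,E,F,\pi$ depend only on $T$, the sets $Y_t$ and $\Sample'$. We now fix them and assume the conclusion of Lemma~\ref{lem:kernel}. The remaining probabilities are over the labels and $\Sample$.

\begin{lemma}\label{lem:return}
W.h.p., for all distinct $u_0,v_0\notin Z\cup L_2$ we can find a path from $u_0$ to $v_0$ whose internal vertices lie in $Z\cup L_2$.
\end{lemma}
\begin{proof}
Each vertex is in $L_2$ independently with probability $1/4$. We first show that two statements hold w.h.p.
\begin{enumerate}[label=(\arabic*)]
\item \emph{For all $u<v$ that are not close, we can find $w\in L_2$ with $u\to w\to v$.} Let $d=\|A_u-A_v\|_0>k$. By Lemma~\ref{lem:close}, at least $d/2-1\ge d/3$ coordinates other than $u,v$ have entry $+1$. W.h.p.\ $L_2$ contains at least $d/24$ of them and at most $d/2$ nonzero coordinates in all. Apply Fact~\ref{fact:sample} to $(A_u-A_v)|_{L_2}$ and use \eqref{eq:diff}.
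\item \emph{For every thick cut $i$, some edge of $M_i$ has both ends in $L_2$ and a tail that is not close to vertex $i+1$.} By Lemma~\ref{lem:close}, at least $k$ edges of $M_i$ have such a tail. They lie inside $L_2$ independently, each with probability $1/16$.
\end{enumerate}

We build a walk from $u_0$. While the current vertex $u$ is not $1$, we consider cut $u-1$ and extend the walk as follows.

If the cut is thick, take an edge $a\to a'$ from (2). Then $a>u$, and (1) takes us from $u$ to $a$ through $L_2$. We continue to $a'<u$.

If the cut is thin, some $e_g$ spans it, so $a_g\ge u$. If $a_g>u$, we first move to $a_g$. When the two vertices are not close we use (1). When they are close we know the edge between them, and we use either $u\to a_g$ or the path through $w(u,a_g)\in Z$. We then follow $e_g$ to a vertex smaller than $u$.

After fewer than $n$ extensions the walk reaches vertex $1$. Since $v_0\notin Z$, it is not close to $1$, and (1) takes us to $v_0$. All internal vertices of the walk lie in $Z\cup L_2$. Removing closed subwalks leaves the required path.
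\end{proof}

\begin{lemma}\label{lem:anchor}
W.h.p., for every $y\notin E$ we can find an in-neighbor and an out-neighbor of $y$ in $L_1\setminus Z$.
\end{lemma}
\begin{proof}
Fix $y\notin E$ and $\beta\in\{0,1\}$, and let $z=A_y-\gamma_y^\beta$. This vector has more than $2b$ nonzero entries, and by Lemma~\ref{lem:Z} at most $b$ of them are in $Z$. So $D=\supp z\setminus(Z\cup\{y\})$ has at least $b$ elements. They are out-neighbors of $y$ if $\beta=0$ and in-neighbors if $\beta=1$. W.h.p.\ $|D\cap L_1|\ge b/4$. The vector $z|_{L_1}$ has at most $b+1$ other nonzero entries, so Fact~\ref{fact:sample} gives an element of $D\cap L_1$.
\end{proof}

The last step is the usual proof of Camion's theorem. We include it to show which edges it reads.

\begin{lemma}\label{lem:finish}
Given a cycle $C$ in $T$ and the rows of all vertices outside $C$, we can find a Hamiltonian cycle of $T$ in polynomial time.
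\end{lemma}
\begin{proof}
Suppose that $C$ is not Hamiltonian. If an outside vertex $y$ has both an in-neighbor and an out-neighbor on $C$, then $x\to y\to x^+$ for some edge $x\to x^+$ of $C$, and we insert $y$ there.

Otherwise the outside vertices split into a set $O$ of vertices beaten by all of $C$ and a set $I$ of vertices that beat all of $C$. Since $T$ is strong, an edge leaves $V(C)$, so $O\ne\emptyset$. An edge $y\to y'$ also leaves $O$, and it must end in $I$. We replace any edge $x\to x^+$ of $C$ by $x\to y\to y'\to x^+$. Both steps lengthen $C$ and read only rows of outside vertices.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}i]
Apply Lemma~\ref{lem:link} with $F=\emptyset$. We claim that before iteration $j$, the path $Q$ contains every vertex of level less than $j$ and no vertex of level greater than $j+1$. This holds for $j=1$.

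By Lemma~\ref{lem:cover}, the path $P=\Cover(j,L_j\setminus V(Q))$ is disjoint from $Q$ and lies in $U(j,\star)$. Both paths avoid $R(j,\star)$, and every vertex is a member of $(j,\star)$. So the merge succeeds by Lemmas \ref{lem:link} and \ref{lem:merge}. It adds the rest of $L_j$ and some vertices of $L_{j+2}$, which proves the claim for $j+1$. All levels are at most $k$, so the final path is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}ii]
First suppose that $T$ is strong. By Lemma~\ref{lem:Z}, $(F,\pi)$ is a prediction. It is independent of the labels and of $\Sample$, so Lemma~\ref{lem:link} applies. If $E=V$, all rows are known. A strong tournament on at least three vertices contains a directed triangle, and Lemma~\ref{lem:finish} extends it.

Otherwise Lemma~\ref{lem:anchor} shows that $|L_1\setminus Z|\ge2$. By Lemma~\ref{lem:cover}, the path $P$ in line 6 contains $L_1\setminus Z$ and lies in $(L_1\cup L_3)\setminus Z$. It therefore has distinct ends and avoids $Z\cup L_2$. Lemma~\ref{lem:return} gives a path from its last vertex to its first, and this closes $P$ into a cycle $C$.

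We claim that the following hold before iteration $j\ge2$:
\begin{enumerate}[label=(\alph*),nosep]
\item $C$ contains $L_1\setminus Z$;
\item every vertex of $C$ lies in $Z$ or has level at most $j+1$.
\end{enumerate}
Both hold for $j=2$. Let $P_j=\Cover(j,X_j)$. By Lemma~\ref{lem:cover}, its vertices outside $X_j$ have level $j+2$ and avoid $F=Z\cup E$. So $P_j$ lies in $U(j,\star)$, has no exposed vertex, and by (b) is disjoint from $C$. Both $C$ and $P_j$ avoid $R(j,\star)\setminus F$. Lemma~\ref{lem:link} supplies the links needed by Lemma~\ref{lem:merge}. Lemma~\ref{lem:anchor} and (a) supply the neighbors on $C$. The merge therefore succeeds and preserves the claim.

No vertex ever leaves $C$. After iteration $k$ every vertex outside $C$ is exposed, and Lemma~\ref{lem:finish} completes the cycle.

Now let $T$ be arbitrary. Its strong components are linearly ordered, and all edges between them point forward. Vertices of earlier components have larger outdegree, so the components are intervals of the score order. Cut $i$ separates two components exactly when the first $i$ outdegrees sum to $\binom i2+i(n-i)$. Thus the outdegrees determine the components and all edges between them, as shown in \cite{GK}. For a component $V'$, subtracting these known edges from the sketches of its vertices gives the sketch of $T[V']$. The set $V'$ does not depend on any random choice. Our probability estimates use $n$ only as an upper bound on the number of vertices, so the argument above applies to every $T[V']$ with the same $k$.
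\end{proof}

\subsection{Passes, Space and Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}iii]
All random choices are made before the stream, and every item in Algorithm~\ref{alg:sketch} is linear in $A$. So one pass maintains the sketch under insertions and deletions.

A vertex is a member of at most $5k$ stations. Since $s=O(\log^2 n)$, each station costs it $O(\log^3 n)$ bits. Line 1 thus takes $O(\log^4 n)$ bits per vertex. Lines 2 and 3 take $O(\log^3 n)$ bits. W.h.p.\ each vertex lies in $O(k^3)$ of the sets $Y_t$, so line 4 takes $O(\log^6 n)$ bits. The labels and the sets $Y_t$ are stored explicitly within these bounds.

Post-processing keeps only nonempty paths. The current paths and placements, the walk of Lemma~\ref{lem:return} and the sets $Z,E$ take $O(n\log n)$ bits. The graph $H$ and the matchings $M_i$ have $O(nk^4)$ edges in total. Links, predictions, exposed rows and sketches of known vectors are recomputed when needed. There are $O(n)$ nontrivial merges, and every step takes polynomial time. The algorithm stops if a step fails or a resource bound is exceeded.
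\end{proof}

The sketch of a vertex depends only on the edges at that vertex. Theorem~\ref{thm:main} therefore also gives a one-round distributed protocol. With shared randomness, every vertex sends $O(\log^6 n)$ bits to a referee, who outputs the path and the cycles.

\section{Other Streaming Problems on Tournaments and Semicomplete Digraphs}\label{sec:other}

A \emph{certificate} of a digraph is a spanning subgraph with the same reachability relation. Chen, Cheung, Lin and Tsai \cite{CCLT} compute sparse certificates in several passes. They obtain certificates for higher connectivity by the vertex sampling of \cite{GMT}. For tournaments we can do both in one pass.

\begin{corollary}\label{cor:cert}
In one pass over a dynamic stream that defines a tournament $T$, we can w.h.p.\ compute
\begin{enumerate}[label=(\alph*),nosep]
\item a certificate of $T$ with the minimum number of edges, using $\tO(n)$ space;
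\item for any given $1\le\kappa\le n$, a subgraph $J$ such that $J-S$ is a certificate of $T-S$ for every set $S$ of at most $\kappa$ vertices, using $\tO(\kappa^2n)$ space.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take a Hamiltonian cycle of each nontrivial strong component and one edge between each two consecutive components. Every certificate needs at least $|V'|$ edges inside a nontrivial component $V'$, and an edge between each two consecutive components.

(b) Choose $O(\kappa^3\log n)$ independent random sets, each containing every vertex independently with probability $1/(\kappa+1)$. W.h.p.\ their total size is $O(\kappa^2n\log n)$. Apply (a) to each induced tournament, and let $J$ be the union of the outputs. Fix $S$ and an edge $u\to v$ of $T-S$. Each set contains $u,v$ and avoids $S$ with probability $\Omega(\kappa^{-2})$. There are $n^{O(\kappa)}$ choices of $S,u,v$, so w.h.p.\ each choice has such a set. The certificate of that set contains a path from $u$ to $v$ that avoids $S$.
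\end{proof}

A digraph is \emph{semicomplete} if every two vertices are joined in at least one direction. This models comparisons with ties.

\begin{corollary}\label{cor:semi}
In one pass over a dynamic stream, with $\tO(n)$ space and polynomial time, we can w.h.p.\ find a Hamiltonian path in a semicomplete digraph $G$. If $G$ is strong and $n\ge3$, we can also find a Hamiltonian cycle.
\end{corollary}
\begin{proof}
Let $A$ be the adjacency matrix of $G$. For each pair with reference direction $(p,q)$, keep $p\to q$ if it is present, and otherwise keep $q\to p$. This defines a spanning tournament $T_0\subseteq G$ whose adjacency matrix is an affine function of $A$. We can therefore sketch $T_0$, and Theorem~\ref{thm:main} gives the path.

The value $A(p,q)+A(q,p)-1$ indicates whether a pair forms a 2-cycle. We keep an independent incidence sketch of these values, as in the proof of Lemma~\ref{lem:kernel} with $Y_t=V$. For every cut of the score order of $T_0$, it finds a 2-cycle across that cut if there is one. Let $G'$ be $T_0$ together with these 2-cycles. If $G$ is strong, every cut between components of $T_0$ is crossed by a 2-cycle, so $G'$ is strong.

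In a strong semicomplete digraph on at least three vertices, each 2-cycle $\{x,y\}$ has an edge whose deletion keeps the digraph strong. This is a special case of \cite{BT}. To see it, suppose that neither edge can be deleted, and remove both. Then neither of $x,y$ reaches the other. Every vertex still reaches one of them and is reached from one of them. So the vertices split into the strong component of $x$ and that of $y$, with no edge between the two. This is impossible when $n\ge3$.

We delete one edge from each 2-cycle of $G'$ in turn, keeping it strong. At every step the digraph is a tournament with known outdegrees plus some known extra edges. It is strong exactly when an extra edge crosses backwards over each cut between components of that tournament, and we can test this. We end with a strong tournament $T_1\subseteq G$. It differs from $T_0$ in known edges and does not depend on the randomness of the main sketch. We convert the sketch of $T_0$ into that of $T_1$ by linearity and apply Theorem~\ref{thm:main}.
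\end{proof}

\section{Lower Bounds for Hamiltonian Paths and Cycles}\label{sec:lower}

Given a tournament $T$, add vertices $a,z$ with $a\to v\to z$ for every old vertex $v$, and with $z\to a$. The new tournament is strong, and deleting $a,z$ from any of its Hamiltonian cycles leaves a Hamiltonian path of $T$. So lower bounds for paths in tournaments also apply to cycles.

The only Hamiltonian path of a transitive tournament is its sorted order. An algorithm that succeeds with probability $2/3$ therefore has at least $2n!/3$ different final states for some fixing of its random bits. It uses $\Omega(n\log n)$ bits, so Theorem~\ref{thm:main} is optimal up to logarithmic factors.

In the next two proofs $n=2m$, and $V$ is split into sets $X$ and $Y$ of size $m$. For $x\in X$ and $y\in Y$, the \emph{completion for $(x,y)$} consists of a transitive tournament on $X$ with $x$ last and a transitive tournament on $Y$ with $y$ first. In a graph with this completion, a Hamiltonian path with no edge from $Y$ to $X$ must use $x\to y$.

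\begin{theorem}
A deterministic single-pass algorithm that finds a Hamiltonian path of a tournament in a dynamic stream needs $\Omega(n^2)$ bits.
\end{theorem}
\begin{proof}
Insert any orientation of the $m^2$ pairs between $X$ and $Y$. We show that the resulting state determines this orientation.

Fix $(x,y)$ and append the completion for $(x,y)$ to a copy of the state. Compute the path that the algorithm would output. If it uses an edge from $Y$ to $X$, append the deletion of that edge and the insertion of its reverse, and repeat. After at most $m^2$ reversals the output has no edge from $Y$ to $X$, so $x\to y$ is present. Hence the original orientation contained $y\to x$ exactly when this edge was one of those reversed. There must therefore be at least $2^{m^2}$ states.
\end{proof}

Tournaments have independence number one, and the multi-pass certificates of \cite{CCLT} extend to every bounded independence number. Our single-pass results do not.

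\begin{theorem}
A randomized single-pass algorithm that decides with probability at least $2/3$ whether a digraph has a Hamiltonian path needs $\Omega(n^2)$ bits. This holds even for insertion-only streams and acyclic inputs of independence number at most two.
\end{theorem}
\begin{proof}
In the \texttt{INDEX} problem, Alice has $m^2$ bits and sends one message to Bob, who must output the bit at a position that only he knows. This takes $\Omega(m^2)$ bits of communication \cite{KNR}. Index the bits by $X\times Y$. Alice inserts the edge $x'\to y'$ for each pair $(x',y')$ whose bit is one and sends the state. Bob, with position $(x,y)$, appends the completion for $(x,y)$. The digraph is acyclic and is covered by two tournaments. It has a Hamiltonian path exactly when $x\to y$ is present.
\end{proof}

\end{document}
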